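\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[]{A small zero set forces low frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Let $(M,g)$ be a compact Riemannian manifold of dimension $n$, possibly with boundary. Suppose that the projection of $f \in C^0(M)$ onto the Laplacian eigenfunctions with eigenvalue below $\lambda$ has at most half the $L^1$-norm of $f$. We give a short, elementary proof that
$$ \mathcal{H}^{n-1}\left\{x: f(x)=0\right\} \gtrsim \frac{\|f\|_{L^1}^2}{\|f\|_{L^2}^2}\sqrt{\lambda} \geq \frac{\|f\|_{L^1}}{\|f\|_{L^\infty}}\sqrt{\lambda}.$$
This contains Steinerberger's higher-dimensional Sturm oscillation theorem. The proof replaces the sign of $f$ by a Lipschitz function and applies the Cauchy--Schwarz inequality.
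\end{abstract}

\maketitle

\section{Introduction}
\subsection{Introduction.}
By the Sturm--Hurwitz theorem, a continuous function on the circle with no frequencies below $k$ has at least $2k$ zeros. On a closed manifold, Logunov \cite{log} proved the corresponding bound for a single eigenfunction with eigenvalue $\lambda$: its zero set has measure $\gtrsim \sqrt{\lambda}$. Steinerberger \cite{stein} considered arbitrary continuous functions that are almost orthogonal to the eigenfunctions with eigenvalue below $\lambda$, and showed that
\begin{equation}\label{old}
\mathcal{H}^{n-1}\left\{x: f(x)=0\right\} \gtrsim_{(M,g)} \left(\frac{\|f\|_{L^1}}{\|f\|_{L^\infty}}\right)^{2-\frac1n} \frac{\sqrt{\lambda}}{(\log \lambda)^{n/2}}.
\end{equation}
His argument uses Gaussian bounds for the heat kernel, a classification of small cubes and the isoperimetric inequality.

Later proofs go through optimal transport, following \cite{stein2, sagiv}: the Wasserstein distance $W_1(f^+,f^-)$ is bounded from above in terms of $\lambda$ and from below in terms of the zero set. For closed manifolds and exact orthogonality, Carroll, Massaneda \& Ortega-Cerd\`a \cite{cmo} obtained the sharp upper bound from estimates for a kernel of Bochner--Riesz type and removed the logarithm in \eqref{old}. Cavalletti \& Farinelli \cite{cf} obtained the sharp lower bound by localization along transport rays. Together, these two results reduce the exponent $2-1/n$ to $1$. De Ponti \& Farinelli \cite{dpf} gave another proof of the lower bound, based on gradient estimates for the heat semigroup and a comparison of the Wasserstein and Hellinger distances.

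We prove \eqref{old}, with both improvements, without kernel estimates, isoperimetry or transport. The zero set enters through the definition of Hausdorff measure, and the Laplacian through the identity $\|\nabla u\|_{L^2}^2 = \sum_k \lambda_k \langle u,\phi_k\rangle^2$.

\subsection{The Main Result.}
Throughout, $(M,g)$ is smooth, compact and of dimension $n \geq 1$, and functions are real-valued. Let $(\phi_k)$ be an orthonormal basis of $L^2(M)$ with $-\Delta_g \phi_k = \lambda_k \phi_k$. If there is a boundary, we impose Neumann conditions; Dirichlet conditions are also allowed when the function $f$ under study vanishes on $\partial M$. We write
$$ P_\lambda f = \sum_{\lambda_k < \lambda} \langle f,\phi_k\rangle \phi_k.$$

\begin{theorem}[Main result] Let $\lambda>0$ and $0 \leq c<1$. If $0 \not\equiv f \in C^0(M)$ satisfies $\|P_\lambda f\|_{L^1} \leq c\|f\|_{L^1}$, then
$$ \mathcal{H}^{n-1}\left\{x: f(x)=0\right\} \gtrsim_{(M,g)} (1-c)^2\, \frac{\|f\|_{L^1}^2}{\|f\|_{L^2}^2} \sqrt{\lambda}.$$
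\end{theorem}

To recover \eqref{old}, normalize $\vol(M)=1$, as is done in the proof in \cite{stein}. The \emph{frequency scale} of $f$ is the largest $\lambda$ for which
\begin{equation}\label{scale}
\|P_\lambda f\|_{L^2} \leq c\|f\|_{L^1}.
\end{equation}
In \cite{stein} the constant $c$ is small and depends on the dimension; here any fixed $0 \leq c<1$ is admissible. (The sum there runs over $\lambda_k \leq \lambda$, which gives the same supremum.)

\begin{corollary} Let $\vol(M)=1$ and let $0 \not\equiv f \in C^0(M)$ have frequency scale $\lambda$. Then
$$ \mathcal{H}^{n-1}\left\{x: f(x)=0\right\} \gtrsim_{(M,g),c} \frac{\|f\|_{L^1}}{\|f\|_{L^\infty}} \sqrt{\lambda}.$$
In particular, \eqref{old} holds in the whole range $\lambda>1$ where its logarithm is positive.
\end{corollary}

\noindent \textit{Comments.}

\textbf{1.} The growth in $\lambda$ is attained by $\cos(2\pi k x_1)$ on the flat torus. For a single eigenfunction, Theorem 1 is the inequality of Hezari \& Sogge \cite{hs}. On the circle, estimates with the same ratio of norms were obtained by Jiang \cite{jiang}.

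\textbf{2.} Our two conventions exclude trivial counterexamples. If $c\vol(M)^{1/2} \geq 1$, then $f \equiv 1$ satisfies \eqref{scale} for all $\lambda$. Under Dirichlet conditions, the positive function $e^{-d(x,\partial M)/\varepsilon}$ satisfies \eqref{scale} for any given $c,\lambda>0$ once $\varepsilon$ is small.

\textbf{3.} A version for $f \in L^\infty$ is mentioned in \cite{stein}, with $\liminf_{t \to 0}\mathcal{H}^{n-1}\{e^{t\Delta}f=0\}$ on the left-hand side. Since $e^{t\Delta} f \to f$ in $L^2$, it follows from Theorem 1 applied to $e^{t\Delta}f$ with a slightly larger $c$.

\textbf{4.} Smoothing an indicator function at a cost proportional to the size of its boundary is the idea behind Ledoux's proof of Buser's inequality \cite{ledoux}. It is also used in \cite{dpf}, the earlier argument closest to ours. Both smooth by the heat flow, and on closed manifolds their estimate gives another route to \eqref{tail} below. Our Step 1 is the easy half of the Cauchy--Crofton formula, and Steps 2 and 3 are a single-scale form of Lipschitz truncation (see Acerbi \& Fusco \cite{af}).

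\section{Proofs}
\subsection{Proof of Theorem 1}
Let $Z = \{x: f(x)=0\}$. We show that after deleting a set of volume $\lesssim r\,\mathcal{H}^{n-1}(Z)$, points where $f$ has opposite signs are at least $r$ apart. Interpolating across this gap shows that the sign of $f$ is close to a function of low frequency when $Z$ is small. But $f$ correlates with its own sign. In \cite[Theorem 2]{stein} a gap is created by deleting a whole neighborhood of $Z$, whose volume has to be controlled by assumption. We delete only the points that have many neighbors of the other sign.

We write $|\cdot|$ for volume, and implicit constants depend only on $(M,g)$. By compactness, $M$ has a finite atlas of bi-Lipschitz charts with convex images in $\mathbb{R}^n$ (balls, or half-balls at the boundary). These change distances, volumes and $\mathcal{H}^{n-1}$ by bounded factors. Also by compactness, there are $a, r_0>0$ such that every ball $B(x,2r_0)$ lies in one chart and $|B(x,r)| \geq a r^n$ for all $x \in M$ and $r \leq r_0$.

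\begin{proof}[Proof of Theorem 1] We may assume $\mathcal{H}^{n-1}(Z)<\infty$. Put $s=1$ where $f \geq 0$ and $s=-1$ where $f<0$. Since $P_\lambda$ is self-adjoint,
$$ \|f\|_{L^1} = \langle f,s\rangle = \langle P_\lambda f, s\rangle + \langle f, s-P_\lambda s\rangle \leq c\|f\|_{L^1} + \|f\|_{L^2}\|s-P_\lambda s\|_{L^2}.$$
It therefore suffices to prove
\begin{equation}\label{tail}
\|s-P_\lambda s\|_{L^2}^2 \lesssim \frac{\mathcal{H}^{n-1}(Z)}{\sqrt{\lambda}}.
\end{equation}
Let $\lambda_*$ be the smallest positive eigenvalue. As $P_\lambda = P_{\lambda_*}$ for $0<\lambda \leq \lambda_*$, we may assume $\lambda \geq \lambda_*$. Set $r = r_0\sqrt{\lambda_*/\lambda} \leq r_0$ and
$$ w(x) = \left|\left\{y \in B(x,2r): s(y) \neq s(x)\right\}\right|.$$

\textit{Step 1. Few short segments join opposite signs.} Work in one chart. For $0 \neq h \in \mathbb{R}^n$, let $X_h$ be the set of $x$ such that $x$ and $x+h$ lie in the chart and $s(x) \neq s(x+h)$. For such $x$ the segment $[x,x+h]$ meets $Z$, by the intermediate value theorem. Cover the part of $Z$ in the chart by countably many sets $Z_i$ of diameters $\rho_i \leq |h|$. Then $X_h$ is covered by the sets $Z_i - [0,1]h$. Each of these fits in a box with one edge of length $2|h|$, parallel to $h$, and $n-1$ edges of length $\rho_i$. Hence $|X_h| \leq 2|h|\sum_i \rho_i^{n-1}$, and taking the infimum over covers gives
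$$|X_h| \lesssim |h|\,\mathcal{H}^{n-1}(Z).$$
Any two points at distance less than $2r$ lie in a common chart, where they differ by a vector $h$ with $|h| \lesssim r$. Integrating over these $h$ and summing over the charts, we get
$$ \int_M w\, dx \lesssim r^{n+1}\,\mathcal{H}^{n-1}(Z).$$

\textit{Step 2. Separating the signs.} Let $E = \{x: w(x) \geq ar^n/2\}$. Markov's inequality gives
\begin{equation}\label{small}
|E| \lesssim r\,\mathcal{H}^{n-1}(Z).
\end{equation}
(In the Dirichlet case, add the collar $\{x: d(x,\partial M)<r\}$ to $E$. Its volume is $\lesssim r\,\mathcal{H}^{n-1}(\partial M)$ and $\partial M \subset Z$, so \eqref{small} still holds.) We claim that the sets
$$A_{\pm} = \{x \notin E: s(x) = \pm 1\}$$
are at distance at least $r$ from each other. Indeed, suppose $s(x) \neq s(x')$ and $d(x,x')<r$. Every $y \in B(x,r)$ is within $2r$ of both points and differs in sign from one of them. Thus $w(x)+w(x') \geq ar^n$, and one of $x,x'$ belongs to $E$.

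\smallskip
\textit{Step 3. Filling the gap.} With the convention $d(x,\emptyset)=\infty$, define
$$ u(x) = \left(1-\frac{d(x,A_+)}{r}\right)_{+} - \left(1-\frac{d(x,A_-)}{r}\right)_{+}.$$
This function is $(2/r)$-Lipschitz, satisfies $|u| \leq 1$, and equals $s$ outside $E$ by Step 2. Every point outside $E$ is thus a maximum or a minimum of $u$, so $\nabla u=0$ almost everywhere outside $E$. Consequently,
$$ \|s-u\|_{L^2}^2 \leq 4|E| \qquad \mbox{and} \qquad \|\nabla u\|_{L^2}^2 \leq \frac{4|E|}{r^2}.$$
Being Lipschitz, $u$ belongs to $H^1(M)$, and in the Dirichlet case it vanishes on $\partial M$. Therefore
$$ \lambda\|u-P_\lambda u\|_{L^2}^2 \leq \sum_k \lambda_k \langle u,\phi_k\rangle^2 = \|\nabla u\|_{L^2}^2.$$
Since $P_\lambda s$ is the closest point to $s$ in the range of $P_\lambda$,
$$ \|s-P_\lambda s\|_{L^2} \leq \|s-u\|_{L^2} + \|u-P_\lambda u\|_{L^2} \leq 2\left(1+\frac{1}{r\sqrt{\lambda}}\right)|E|^{1/2}.$$
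Now $r\sqrt{\lambda} = r_0\sqrt{\lambda_*}$ depends only on $(M,g)$, so \eqref{small} gives \eqref{tail}.
\end{proof}

\subsection{Proof of Corollary 1}
\begin{proof} Since $\vol(M)=1$, condition \eqref{scale} implies $\|P_\lambda f\|_{L^1} \leq c\|f\|_{L^1}$. The first claim follows from Theorem 1 and $\|f\|_{L^2}^2 \leq \|f\|_{L^1}\|f\|_{L^\infty}$.

For \eqref{old}, note that $\|f\|_{L^1}/\|f\|_{L^\infty} \leq 1$ and $2-1/n \geq 1$. Moreover, the frequency scale is an eigenvalue, because $P_\lambda$ changes only at eigenvalues. The spectrum is discrete, so $\lambda>1$ implies $\log \lambda \gtrsim 1$.
\end{proof}

\end{document}
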